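\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\swapnumbers
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemm}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{nota}[equation]{Notation}
\newcommand{\rem}{\medskip\noindent\textit{Remark:} }

\newcommand{\Fm}{\mathbb F}
\newcommand{\Pm}{\mathbb P}
\newcommand{\Am}{\mathbb A}
\newcommand{\Ql}{\overline{\mathbb Q}_l}
\newcommand{\OC}{\mathcal O}
\newcommand{\AC}{\mathcal A}
\newcommand{\FC}{\mathcal F}
\newcommand{\GC}{\mathcal G}
\newcommand{\HC}{\mathcal H}
\newcommand{\LC}{\mathcal L}
\newcommand{\PC}{\mathcal P}
\newcommand{\RC}{\mathcal R}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\SSu}{SS}
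\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Speh}{Speh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\begin{document}

\title{Characteristic cycles on some simple Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the characteristic cycles, in the sense of Beilinson and Saito, of the perverse sheaves which describe the bad reduction of the Shimura varieties of Harris and Taylor. At every Drinfeld level $\varpi^m$, with rational, integral or mod $l$ coefficients, the singular support of the nearby cycles is the union of the conormal bundles of the Newton strata, and the multiplicity in height $r$ is $|\GL_r(\OC/\varpi^m)|/\prod_{0<i<r}(q^i-1)$. The multiplicities of each Harris--Taylor constituent, hence of each graded piece of Boyer's stratification filtration, are increments of expectations for the Plancherel measure. For a Harris--Taylor local system on an arbitrary versal family of formal modules we obtain a closed formula by a local method. When the local system is wild, its singular support ends exactly one height after the Artin conductor of its Langlands parameter.
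\end{abstract}

\subjclass{14G35, 14F20, 11G18, 14L05, 11S15, 22E50}
\keywords{Shimura varieties, formal modules, Igusa varieties, nearby cycles, wild ramification, singular support, characteristic cycle, Plancherel measure}

\maketitle

\section*{Introduction}

Let $l\neq p$ be primes. The special fibre at $p$ of a simple Shimura variety in the sense of \cite{h-t} is stratified by the height of a formal module of dimension one. The stratum of height $h$ carries local systems indexed by the representations of a division algebra of degree $h$. In \cite{boyer-invent}, Boyer expressed the $\Ql$-sheaf $\Psi$ of nearby cycles in terms of their intermediate extensions. In \cite{boyer-fil} he constructed filtrations of $\Psi$ which make sense over $\mathbb Z_l$, in order to control the torsion in its stalks, and in \cite{boyer-duke} he proved that there is none.

The stalks of these sheaves are therefore known. Over the complex numbers they would determine the characteristic cycles, which govern vanishing cycles along arbitrary functions, non-characteristic restrictions and Euler characteristics. In characteristic $p$ they do not, because ranks of stalks ignore wild ramification, and here the wild ramification is non-abelian and unbounded. The singular support and the characteristic cycle exist by the work of Beilinson \cite{beilinson} and Saito \cite{saito}, but their construction does not give a formula. The closest computations that we know are the following.
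\begin{itemize}
\item In codimension one the multiplicity is a conductor along a curve. For the towers considered here it goes back to Igusa \cite{igusa} and Katz--Mazur \cite{k-m} in height one, and to Gross \cite{gross} in general.
\item In higher codimension there are formulas for tame or non-degenerate ramification along a divisor with normal crossings \cite{saito}, and for sheaves of rank one \cite{yatagawa}. Over $\mathbb C$ the case of hyperplane arrangements, which resembles the first Drinfeld level, is treated in \cite{massey}.
\end{itemize}

We treat all heights and all codimensions. Let $K$ be the local field, $\OC$ its ring of integers, $\varpi$ a uniformizer and $q$ the cardinality of the residue field. There are three results.
\begin{itemize}
\item At Drinfeld level $\varpi^m$, the characteristic cycle of $\Psi$ is the sum of the conormal bundles of the Newton strata, those of height $r$ having multiplicity
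\[
\mu_r=q^{(m-1)r^2+r(r-1)/2}\,(q^r-1),
\]
cf. Theorem \ref{theo-psi}. So no further direction ever enters the singular support, however deep the level.
\item Let $\pi$ be a cuspidal representation of $\GL_g(K)$. The constituent $\PC(t,\pi)$ of $\Psi$ has multiplicity $g\,\mu_r\,(E_r-E_{r-1})$ in height $r$, cf. Theorem \ref{theo-const}. Here $E_r$ is the expected number of factors $\St_t(\pi)$, up to unramified twist, in a Plancherel-random representation of $\GL_r(K)$ of level $m$. This gives the cycle of every graded piece of the stratification filtration.
\item Let $\rho$ be a representation of level $s$ of the units of the division algebra of degree $h$. On any versal family of formal modules, the extension by zero of the associated local system has multiplicity $(\beta_j+\beta_{j-1})\rk\rho$ in height $h+j$, where
\[
\beta_j=q^{j(j-1)/2}\,\qbin{s}{j}\,\frac{q^{h+j}-1}{q^h-1},
\]
cf. Theorem \ref{theo-ht}. This applies to the Shimura varieties without level at $p$, and equally to Drinfeld modules or to K3 surfaces of finite height.
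\end{itemize}

The third result is proved first, in \S\ref{para-ht}, without automorphic forms. The singular support is bounded by using the homogeneity of the height strata under changes of coordinate, which is familiar in homotopy theory \cite{ravenel}. To find the multiplicities we pull the class of the diagonal back to a smooth scheme of truncated isomorphisms. The idea of computing with the diagonal on a modification of the square is due to Kato--Saito \cite{kato-saito} and Abbes--Saito \cite{abbes-saito}. What makes it work here is that the last congruence subgroup seen by $\rho$ still acts over the boundary, where it acts trivially. This cancels every term that we would not know how to compute.

The first two results are proved in \S\ref{para-shimura}. They rest on the local product structure of the integral models and on the fact that, at positive level, the cotangent bundle of each stratum is a sum of copies of the Hodge line bundle. Only the second uses the main theorems of \cite{h-t} and \cite{boyer-invent}.

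Two questions are not settled. Modulo $l$ we obtain the cycle of $\Psi$ and bounds for those of its simple constituents, but not the individual multiplicities of the latter. Also, the arguments are specific to formal groups of dimension one and say nothing about other signatures.

\tableofcontents

\section{Characteristic cycles and versal formal modules}

Throughout, $K$ is a non-archimedean local field with residue field $\Fm_q$, and $k=\overline\Fm_q$. The coefficient ring $\Lambda$ is a finite field of characteristic $l$, the ring of integers of a finite extension of $\mathbb Q_l$, or $\Ql$. In the last two cases the singular support $\SSu$ and the characteristic cycle $\CC$ of a perverse sheaf without torsion are those of the reduction of a lattice, cf. \cite{uyz}.

\subsection{Review of characteristic cycles}

Let $P$ be smooth over $k$ and let $\AC$ be a constructible complex on $P$. We use the following facts, cf. \cite{beilinson} and \cite[\S 5 and Theorems 7.6, 7.13, 7.14]{saito}.
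\begin{enumerate}
\item[(C1)] $\CC$ is additive, and $\CC(\Lambda_W[\dim W])=[T^*_WP]$ for $W$ smooth and closed. For a perverse sheaf, $\CC$ is effective with support $\SSu$.
\item[(C2)] $\SSu$ and $\CC$ commute with smooth inverse images and with direct images by closed immersions. Suppose that $\SSu(\AC)\subset\bigcup T^*_{W_i}P$ and $\CC(\AC)=\sum m_i[T^*_{W_i}P]$, with $W_i$ smooth. If $P'$ is smooth and $v:P'\to P$ is transversal to every $W_i$, then
\[
\CC\bigl(v^*\AC[\dim P'-\dim P]\bigr)=\sum m_i[T^*_{v^{-1}W_i}P'].
\]
\item[(C3)] If $P$ is projective and $\CC(\AC)=\sum m_i[T^*_{W_i}P]$ with $W_i$ smooth, then $\chi(P,\AC)=\sum m_i(-1)^{\dim W_i}\chi(W_i)$.
\item[(C4)] If $\LC$ is a local system on the complement $j$ of a smooth divisor $W$, tame along $W$, then $\CC(j_!\LC[\dim P])=\rk\LC\cdot([T^*_PP]+[T^*_WP])$.
\end{enumerate}
On a singular scheme $Y$ we form these objects after a closed immersion into a smooth $P$.

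\begin{lemm}\label{lem-intrinsic}
Let $W\subset Y$ be smooth, closed and connected, and let $y\in W(k)$. Consider the multiplicity of $T^*_WP$ in $\CC(\AC)$, and the condition that all covectors at $y$ in the support of $\CC(\AC)$ vanish on $T_yW$. Both are independent of $P$ and depend only on an \'etale neighbourhood of $y$ in $Y$.
\end{lemm}

\begin{proof}
Near $y$, the scheme $Y$ lies in a smooth subvariety of $P$ with tangent space $T_yY$. By (C2) we may replace $P$ by it. Given two such minimal embeddings $P_1$ and $P_2$, a minimal one inside $P_1\times P_2$ is \'etale over both, so they give the same answer. Finally an \'etale neighbourhood of $y$ in $Y$ extends locally to one in $P$.
\end{proof}

We then write $T^*_W$ for $T^*_WP$.

\subsection{Truncated isomorphisms}\label{para-trunc}

All formal $\OC$-modules are of dimension one. We recall their description over a $k$-algebra, cf. \cite[\S 21]{hazewinkel} and \cite{ravenel}. Every formal $\OC$-module law is isomorphic to a typical one. Typical laws $F$ correspond bijectively to sequences $(v_i)_{i\geq1}$, through $[\varpi](T)=\sum^F v_iT^{q^i}$, and they are homogeneous when $v_i$ is given weight $q^i-1$. The isomorphisms $F'\to F$ with $F'$ typical are exactly the series $\sum^F_{i\geq0}t_iT^{q^i}$ with $t_0$ invertible. The parameters $v'_j$ of $F'$ are then determined by
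\[
\sideset{}{^F}\sum_{i,j} t_i\,(v'_j)^{q^i}T^{q^{i+j}}=\sideset{}{^F}\sum_{i,j} v_j\,t_i^{q^j}T^{q^{i+j}}.
\]
Suppose that $v_j=0$ for $j<h$. Then $v'_j=0$ for $j<h$, and comparing the coefficients of $T^{q^{h+i}}$ gives
\begin{equation}\label{eq-v}
v'_h=t_0^{q^h-1}v_h,\qquad
t_0v'_{h+i}=v_ht_i^{q^h}-(v'_h)^{q^i}t_i+t_0^{q^{h+i}}v_{h+i}+R_i\quad(i\geq1),
\end{equation}
where $R_i$ is a polynomial in $t_0^{\pm1},t_1,\dots,t_{i-1}$ and $v_h,\dots,v_{h+i-1}$. Indeed, the non-linear terms of $F$ only involve summands of smaller degree, and by homogeneity their coefficients only involve the $v_j$ with $j\leq i$.

\begin{nota}\label{nota-B}
Fix $h\geq1$ and $s\geq0$. Put $B=\operatorname{Spec}k[v_h,\dots,v_{h+s}]$ and $G=\operatorname{Spec}k[t_0^{\pm1},t_1,\dots,t_s]$, with unit point $1=(1,0,\dots,0)$. Formulas (\ref{eq-v}) define a morphism
\[
a:G\times B\to B,\qquad (t,v)\mapsto v'.
\]
For $0\leq i\leq s+1$ let $B_i\subset B$ be given by $v_h=\dots=v_{h+i-1}=0$, and let $B_{s+2}=\emptyset$.
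\end{nota}

\begin{lemm}\label{lem-orbit}
If $b\in B_i-B_{i+1}$ is a closed point, then $t\mapsto a(t,b)$ is a smooth morphism from $G$ to $B_i-B_{i+1}$.
\end{lemm}

\begin{proof}
Apply (\ref{eq-v}) with $r=h+i$ in place of $h$. For $i=s+1$ the map is constant. Otherwise the Jacobian matrix of $(v'_r,\dots,v'_{h+s})$ with respect to $(t_0,\dots,t_{s-i})$ is triangular. Its diagonal entries $-v'_r/t_0$ and $-(v'_r)^{q^j}/t_0$ are invertible.
\end{proof}

Let $D$ be the division algebra of invariant $1/h$ over $K$, and $U^i=1+\mathfrak p_D^i$ for $i\geq1$. The group $\OC_D^\times$ is the automorphism group of the formal module of height $h$ over $k$, and $U^i$ consists of the automorphisms congruent to $T$ modulo $T^{q^i}$. When $v_h$ and $v'_h$ are invertible, each equation (\ref{eq-v}) is finite \'etale in its last variable. So a formal module of constant height $h$ defines an $\OC_D^\times$-torsor, its Igusa tower.

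\begin{defi}
Let $\rho$ be a smooth representation of $\OC_D^\times$ on a finite free $\Lambda$-module. The \emph{Harris--Taylor local system} $\LC_\rho$ is the one associated with $\rho$ and the Igusa tower. We say that $\rho$ has \emph{level} $s$ if it is trivial on $U^{s+1}$ and, when $s\geq1$, has no non-zero vector fixed by $U^s$.
\end{defi}

Since $U^1$ is pro-$p$, every $\rho$ is a direct sum of representations having a level. If $\rho$ has level $s\geq1$, then
\begin{equation}\label{eq-zero}
\sum_{\gamma\in U^s/U^{s+1}}\rho(\gamma)=0.
\end{equation}

\rem consider two laws of height $h$ whose first parameters $v,v'\in B$ satisfy $a(t,v)=v'$. Solving (\ref{eq-v}) for $i>s$ lifts $t$, pro-\'etale locally, to an isomorphism between them, unique up to $U^{s+1}$. So for $\rho$ of level $s$, the truncated isomorphism $t$ induces a canonical isomorphism between the two local systems $\LC_\rho$. In particular $\LC_\rho$ is pulled back from $B-B_1$.

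\subsection{Versal families}\label{para-versal}

Let $X$ be smooth over $k$, of pure dimension $n$, with a formal $\OC$-module whose fibres have finite height $\geq h$. Let $\omega$ be the dual of its Lie algebra. For $r\geq h$ the local equations $v_h=\dots=v_{r-1}=0$ define a closed subscheme $X^{\geq r}$. On it $v_r$ is a well-defined section of $\omega^{q^r-1}$, with zero scheme $X^{\geq r+1}$. We put $X^{=r}=X^{\geq r}-X^{\geq r+1}$ and write $j:X^{=h}\hookrightarrow X$.

\begin{defi}
The family is \emph{versal} if every non-empty $X^{\geq r}$ is smooth of codimension $r-h$. It is \emph{graded} if it is defined by a line bundle $\omega$ and global sections $v_i$ of $\omega^{q^i-1}$.
\end{defi}

Every family is graded Zariski locally. For a versal family, the local maps $v:X\to B$ are transversal to all the $B_i$.

\rem take $X=\Pm^n$ and $\omega=\OC(1)$. Choose general forms $v_i$ of degree $q^i-1$ for $h\leq i\leq h+n$, and let the other $v_i$ be zero. By Bertini's theorem this graded family is versal, and $X^{\geq h+n}$ is finite and non-empty. We call it a \emph{test family}.

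\begin{nota}
We write $\xi=c_1(\omega)$ and $a_i=1+(q^i-1)\xi$. Thus $a_0=1$.
\end{nota}

Let $X$ be graded and versal. Let $J$ be the scheme of triples $(x,x',t)$ with $a(t,v(x))=v(x')$, where $t_i$ is a point of the line $\omega_x^{-1}\otimes\omega_{x'}^{q^i}$. It has two projections $p_1,p_2$ to $X$ and a unit section $e:x\mapsto(x,x,1)$. Let $Z\subset J$ be the inverse image of the diagonal of $X\times X$. By \S\ref{para-trunc}, the open set $J^\circ=p_1^{-1}X^{=h}=p_2^{-1}X^{=h}$ is finite \'etale over $X^{=h}\times X^{=h}$. On $J^\circ$ there is a canonical isomorphism $p_2^*\LC_\rho\simeq p_1^*\LC_\rho$ for every $\rho$ of level $s$.

\begin{lemm}\label{lem-J}
The morphism $p_1$ is smooth of relative dimension $n$, and $\dim Z\leq n$. The normal bundle $N$ of $e$ satisfies
\[
c(N)=c(T_X)\prod_{i=0}^{s}a_i\Big/\prod_{i=h}^{h+s}a_i .
\]
\end{lemm}

\begin{proof}
Suppose that $v(x)\in B_i-B_{i+1}$. The fibre $p_1^{-1}(x)$ is the fibre product of $a(\cdot,v(x)):G\to B$ and $v:X\to B$. These maps are transversal, by Lemma \ref{lem-orbit} and versality. The Jacobian criterion gives the first assertion. It also shows that $N=e^*T_{p_1}$ has class $[T_X]+\sum_{i=0}^s[\omega^{q^i-1}]-\sum_{i=h}^{h+s}[\omega^{q^i-1}]$. By Lemma \ref{lem-orbit} again, the fibre of $Z$ over $x$ has dimension $i$, and these $x$ form a subset of codimension $i$.
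\end{proof}

\section{Characteristic cycle of a Harris--Taylor local system}\label{para-ht}

\subsection{Singular support}

\begin{prop}\label{prop-ss}
Let $\rho$ have level $s$. There are integers $m_0,\dots,m_{s+1}$, depending only on $\rho$, such that for every versal family
\[
\CC(j_!\LC_\rho[n])=\sum_{i=0}^{s+1}m_i\,[T^*_{X^{\geq h+i}}X].
\]
\end{prop}

\begin{proof}
We may assume that $\Lambda$ is finite. Let $\AC$ be the extension by zero to $B$ of the local system $\LC_\rho$ on $B-B_1$. On $G\times B$ we have $a^*\AC\simeq\mathrm{pr}_B^*\AC$. The morphism $a$ is smooth along $\{1\}\times B$, where it restricts to the identity. By (C2), if $\eta\in\SSu(\AC)$ is a covector at $b\in B_i-B_{i+1}$, then $a^*\eta$ vanishes on $T_1G$. By Lemma \ref{lem-orbit}, $\eta$ vanishes on $T_bB_i$. Hence $\SSu(\AC)\subset\bigcup_iT^*_{B_i}B$. Locally on $X$ we have $j_!\LC_\rho\simeq v^*\AC$, and we conclude by (C2).
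\end{proof}

\subsection{Euler characteristic of a test family}

\begin{prop}\label{prop-euler}
Let $X$ be a test family with $n\geq1$. If $\Lambda=\Ql$ and $\rho$ has level $s\geq1$, then
\begin{equation}\label{eq-euler}
\chi_c(X^{=h},\LC_\rho)=\rk\rho\cdot\int_Xc(T_X)\,\frac{a_0\cdots a_{s-1}}{a_h\cdots a_{h+s}}.
\end{equation}
\end{prop}

\begin{proof}
Let $X'\to X$ be the cyclic covering $w^{q^h-1}=v_h$, where $w$ is a section of $\omega$. It is tame and totally ramified along a non-empty smooth divisor, so $X'$ is smooth and connected. Let $J'$, $Z'$ and $e:X'\to J'$ be obtained by base change along $p_1$, and let $\varphi:J'\to X\times X$ be the natural map. By Lemma \ref{lem-J}, $J'$ is smooth of dimension $2n$ and $\dim Z'\leq n$.

\medskip
\textit{Step 1: a cycle on $J'$.} Put $\LC=\LC_\rho$ and $\HC=j_!\LC\boxtimes Rj_*\LC^\vee$. The identity of $j_!\LC$ defines a class $u\in H^{2n}_\Delta(X\times X,\HC(n))$. Over $X^{=h}\times X^{=h}$ it is the cycle class of the diagonal times the identity of $\LC$. By the Lefschetz--Verdier formula, cf. \cite[\S 2.1]{abbes-saito}, the image of $\Delta^*u$ under the evaluation map $\Delta^*\HC\to\Lambda$ has degree $\chi_c(X^{=h},\LC)$.

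The complex $\varphi^*\HC$ is the extension by zero of the local system $p_1^*\LC\otimes p_2^*\LC^\vee$ on $\{w\neq0\}$. So the canonical isomorphism $p_2^*\LC\simeq p_1^*\LC$ gives a morphism of sheaves $\tau:\varphi^*\HC\to\Lambda$, which is the evaluation map along $e$. Put
\[
z=\tau(\varphi^*u)\in H^{2n}_{Z'}(J',\Lambda(n)),\qquad\text{so that}\qquad\deg e^*z=(q^h-1)\,\chi_c(X^{=h},\LC).
\]
By semi-purity, $z$ is uniquely a linear combination of the classes of the irreducible components of $Z'$ of dimension $n$. Over $\{w\neq0\}$ the map $\varphi$ is \'etale, and the points of $Z'$ are automorphisms $\gamma\in\OC_D^\times/U^{s+1}$. There the coefficient of a component is the value of $\Tr\rho(\gamma^{-1})$ on it.

\medskip
\textit{Step 2: no component of $z$ lies over the boundary.} For $c\in\Fm_{q^h}$ consider the substitution
\[
\theta_c:\ t_s\longmapsto t_s+c\,w^{q^s-1}\,t_0^{q^s}.
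\]
The element $\lambda=cw^{q^s-1}$ satisfies $\lambda^{q^h}=v_h^{q^s-1}\lambda$. By (\ref{eq-v}), $\theta_c$ is therefore an automorphism of $J'$, with $\varphi\theta_c=\varphi$. Over $\{w\neq0\}$ it composes $t$ with an element $\gamma_c$ of $U^s/U^{s+1}$, and $c\mapsto\gamma_c$ is bijective. Hence $\sum_c\theta_c^*\tau=0$ by (\ref{eq-zero}), and
\begin{equation}\label{eq-average}
\sum_c\theta_c^*z=0.
\end{equation}
Every $\theta_c$ is the identity on $\{w=0\}$. So the coefficient in $z$ of a component contained in $\{w=0\}$ is killed by $q^h$, and is zero.

Write $e_c=\theta_ce$. We have obtained
\[
z=\sum_c\Tr\rho(\gamma_c^{-1})\,[e_c(X')]+z',
\]
where $z'$ is a combination of components $C$ whose generic point is an automorphism outside $U^s$. The $\theta_c$ permute these components, so $z'$ also satisfies (\ref{eq-average}).

\medskip
\textit{Step 3: $z'$ does not contribute.} Let $C$ be such a component, with its reduced structure. The scheme $W_c=C\cap e_c(X')$ is defined in $C$ by
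\[
t_0=1,\qquad t_1=\dots=t_{s-1}=0,\qquad t_s=c\,w^{q^s-1}.
\]
On $C$ the function $t_0$ is a constant in $\Fm_{q^h}^\times$. If it is not $1$, every $W_c$ is empty. Otherwise let $i$, with $1\leq i<s$, be the first index such that $t_i\neq0$ on $C$. Then (\ref{eq-v}) gives $t_i^{q^h}=v_h^{q^i-1}t_i$, so $t_i$ is a non-zero constant times $w^{q^i-1}$. Thus $t_i$ divides $w^{q^s-1}$, and again the subscheme $W_c\subset C$ does not depend on $c$.

The normal bundles of all the $e_c$ are isomorphic to the inverse image of $N$. By \cite[Proposition 6.1]{fulton}, $\deg e_c^*[C]$ is the degree of $c(N)\cap s(W_c,C)$, so it is independent of $c$. Therefore
\[
q^h\deg e^*z'=\sum_c\deg e_c^*z'=\deg e^*\Bigl(\sum_c\theta_c^*z'\Bigr)=0.
\]

\textit{Step 4: the remaining terms.} The self-intersection of $e(X')$ is $\int_{X'}c(N)$. For $c\neq0$, the sections $e$ and $e_c$ meet along the Cartier divisor $w^{q^s-1}=0$, of class $a_s-1$. By the same formula of \cite{fulton}, their intersection number is $\int_{X'}c(N)(a_s-1)/a_s$. Finally $\sum_{c\neq0}\Tr\rho(\gamma_c^{-1})=-\rk\rho$ by (\ref{eq-zero}). So
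\[
\deg e^*z=\rk\rho\int_{X'}\frac{c(N)}{a_s}=(q^h-1)\rk\rho\int_X\frac{c(N)}{a_s},
\]
and Lemma \ref{lem-J} gives the result.
\end{proof}

\subsection{Multiplicities}

\begin{nota}
For $0\leq j\leq s$ put
\[
\beta_j=q^{j(j-1)/2}\,\qbin{s}{j}\,\frac{q^{h+j}-1}{q^h-1}
=\frac{q^{h+j}-1}{q^h-1}\prod_{i=0}^{j-1}\frac{q^s-q^i}{q^{i+1}-1},
\]
and put $\beta_j=0$ for all other $j$.
\end{nota}

\begin{theo}\label{theo-ht}
Let $X$ be a versal family of dimension $n$, and let $\rho$ have level $s$, over any of the rings $\Lambda$. Then
\[
\CC(j_!\LC_\rho[n])=\rk\rho\cdot\sum_{i=0}^{s+1}(\beta_i+\beta_{i-1})\,[T^*_{X^{\geq h+i}}X].
\]
If $X$ is projective, formula (\ref{eq-euler}) holds.
\end{theo}

\begin{proof}
For $X$ projective and versal, the adjunction formula gives
\[
\chi_c(X^{=h+j})=\chi(X^{\geq h+j})-\chi(X^{\geq h+j+1})=\int_Xc(T_X)\,\frac{\prod_{i=h}^{h+j-1}(q^i-1)\xi}{a_h\cdots a_{h+j}}.
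\]
By Lemma \ref{lem-q}, the integral in (\ref{eq-euler}) is therefore
\begin{equation}\label{eq-strata}
\sum_j(-1)^j\beta_j\,\chi_c(X^{=h+j})=\sum_i(-1)^i(\beta_i+\beta_{i-1})\,\chi(X^{\geq h+i}).
\end{equation}
So the second assertion follows from the first and (C3).

If $s=0$ the first assertion is (C4). Let $s\geq1$ and $\Lambda=\Ql$. With the notation of Proposition \ref{prop-ss}, put $\epsilon_i=m_i-(\beta_i+\beta_{i-1})\rk\rho$. Clearly $\epsilon_0=0$. On a test family of dimension $n$, with $1\leq n\leq s+1$, Proposition \ref{prop-euler}, (\ref{eq-strata}) and (C3) give
\[
\sum_{i=0}^{n}(-1)^i\epsilon_i\,\chi(X^{\geq h+i})=0.
\]
As $X^{\geq h+n}$ is finite and non-empty, $\epsilon_n=0$ by induction on $n$.

The integral case follows by definition. Modulo $l$, Brauer's theorem writes the class of $\rho$ as an integral combination of reductions of representations of $\OC_D^\times/U^{s+1}$ in characteristic zero. Taking invariants under the $p$-group $U^s/U^{s+1}$ commutes with reduction, so these may be chosen of level $s$. We conclude by additivity.
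\end{proof}

\rem let $\rho$ be the restriction of an irreducible $\Ql$-representation of $D^\times$, of level $s\geq1$. Its Langlands parameter has Swan conductor $s$ and Artin conductor $h+s$, cf. \cite{b-f} for the conductor of $\rho$. So the heights which occur in the singular support run from $h$ to the Artin conductor plus one. In a fixed height $h+j$, the multiplicity divided by $\rk\rho$ is a polynomial of degree $j$ in $q^s$, which depends on $K$ only through $q$.

\rem for $j=1$ we find that the Swan conductor along a curve transversal to $X^{=h+1}$ is $\beta_1\rk\rho$. For $h=1$ this is the classical value $(q+1)(q^s-1)/(q-1)$ for Igusa curves.

\subsection{Absence of torsion}

The automorphisms used in Step 2 also determine all the extensions of $\LC_\rho$. On simple Shimura varieties, much more is known about these extensions \cite{boyer-invent,boyer-duke}. The next statement holds for every versal family.

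\begin{prop}\label{prop-clean}
Let $X$ be versal and let $\rho$ have level $s\geq1$. Then $j_!\LC_\rho=Rj_*\LC_\rho$. If moreover $X$ is projective and $X^{=h}$ is affine, then $H^i(X^{=h},\LC_\rho)$ vanishes for $i\neq n$. For $i=n$ it is free, of rank $(-1)^n$ times the right-hand side of (\ref{eq-euler}).
\end{prop}

\begin{proof}
For the first assertion we may assume that $\Lambda$ is finite and $X$ is graded. Put $\AC=Rj_*\LC_\rho$. An endomorphism of $\AC$ is determined by its restriction to $X^{=h}$. Let $I\subset Z$ be defined by $t=(1,0,\dots,0,\lambda)$ and $\lambda^{q^h}=v_h^{q^s-1}\lambda$. The projection $f:I\to X$ is finite and flat of degree $q^h$. Over $X^{\geq h+1}$ its fibres are supported on the unit section.

The map $p_2$ is smooth on $J^\circ$ and along $e$, hence near $I$. By smooth base change, the isomorphism $p_2^*\LC_\rho\simeq p_1^*\LC_\rho$ extends to $p_2^*\AC\simeq p_1^*\AC$ near $I$, and this is the identity along $e$. It gives an automorphism of $f^*\AC$. Composing with the unit and the trace of $f$, we get an endomorphism of $\AC$. It vanishes over $X^{=h}$ by (\ref{eq-zero}), so it is zero. On the stalks at $X^{\geq h+1}$ it is multiplication by $q^h$, so these stalks vanish.

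By Artin's vanishing theorem and its dual, the cohomology with finite coefficients is then concentrated in degree $n$. This implies the remaining assertions, by Theorem \ref{theo-ht}.
\end{proof}

\section{Characteristic cycles on the simple Shimura varieties}\label{para-shimura}

From now on $K$ has characteristic zero and we fix $m\geq1$. We write $G_r=\GL_r(\OC/\varpi^m)$, and $\Gamma$ for the kernel of $\GL_r(\OC)\to G_r$, whatever $r$. We put
\[
\mu_r=\frac{|G_r|}{\prod_{i=1}^{r-1}(q^i-1)}=q^{(m-1)r^2+r(r-1)/2}\,(q^r-1).
\]

\subsection{Review of representations and of the Plancherel measure}

Fix an isomorphism $\Ql\simeq\mathbb C$. Let $\RC=\bigoplus_r\RC_r$ be the Grothendieck ring of smooth representations of finite length of the groups $\GL_r(K)$, the product $\times$ being normalized induction. By \cite{zelevinsky} it is a polynomial ring on the generalized Steinberg representations $\St_t(\pi)$, with $\pi$ cuspidal. Its monomials are the \emph{standard modules}. They include the irreducible tempered representations. The \emph{type} of a standard module is the list of its factors, each up to unramified twist.

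\begin{defi}
For a standard module $\Pi$, let $n_{t,\pi}(\Pi)$ be the number of its factors which are unramified twists of $\St_t(\pi)$. Put $E_0(t,\pi)=0$, and for $r\geq1$ put
\[
E_r(t,\pi)=\frac1{|G_r|}\int n_{t,\pi}(\Pi)\,\dim\Pi^\Gamma\;d\Pi,
\]
where $d\Pi$ is the Plancherel measure of $\GL_r(K)$ for which $\GL_r(\OC)$ has volume one.
\end{defi}

The Plancherel formula gives $\int\dim\Hom_{\GL_r(\OC)}(\sigma,\Pi)\,d\Pi=\dim\sigma$ for every irreducible $\sigma$. So $|G_r|^{-1}\dim\Pi^\Gamma\,d\Pi$ is a probability measure, and $E_r$ is an expectation.

Fix a cuspidal representation $\pi$ of $\GL_g(K)$. Define $\partial_u:\RC_r\to\RC_{r-ug}$ as follows. Take the normalized Jacquet module in $\RC_{ug}\otimes\RC_{r-ug}$, expand the first factor in standard modules, and add up the coefficients of the distinct unramified twists of $\St_u(\pi)$. For $\Pi\in\RC_d$ put
\[
\lambda_{t,\pi}(\Pi)=\sum_{i\geq0}(-1)^i\dim\bigl(\St_t(\pi)\times\Speh_i(\pi)\times\partial_{t+i}\Pi\bigr)^\Gamma .
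\]

\begin{lemm}\label{lem-planch}
There are integers $c_\sigma$, indexed by finitely many irreducible representations $\sigma$ of $\GL_d(\OC)$, such that
\[
\lambda_{t,\pi}=\sum c_\sigma\dim\Hom_{\GL_d(\OC)}(\sigma,-)\qquad\text{and}\qquad\sum c_\sigma\dim\sigma=|G_d|\,E_d(t,\pi).
\]
\end{lemm}

\begin{proof}
The Jacquet comultiplication is a ring homomorphism, and the coefficient of a generator vanishes on $1$ and on products of elements of positive degree. So $\partial_u$ is a derivation. It sends $\St_w(\pi')$ to an unramified twist of $\St_{w-u}(\pi)$ if $w\geq u$ and $\pi'$ is an unramified twist of $\pi$, and to zero otherwise.

We now compute modulo the ideal of virtual representations whose restriction to $\GL_r(\OC)$ is zero. Unramified twists then disappear, and $\sum_{i=0}^u(-1)^i\Speh_i(\pi)\times\St_{u-i}(\pi)=0$ for $u>0$, cf. \cite{zelevinsky}. Thus the derivation $\sum_i(-1)^i\St_t(\pi)\times\Speh_i(\pi)\times\partial_{t+i}$ fixes the unramified twists of $\St_t(\pi)$ and kills the other generators. On standard modules we obtain
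\[
\lambda_{t,\pi}(\Pi)=n_{t,\pi}(\Pi)\dim\Pi^\Gamma .
\]

This depends only on the type of $\Pi$, and vanishes for all but finitely many types. Schneider and Zink \cite{s-z}, see also \cite[\S 3]{shotton}, attach to each type an irreducible $\sigma$ such that the matrix of multiplicities of the $\sigma$ in the standard modules is unitriangular, with one finite block for each Bernstein component. This gives the $c_\sigma$, since the standard modules form a basis of $\RC_d$. Integrating against $d\Pi$ gives the second equality.
\end{proof}

\subsection{Newton strata at Drinfeld level}\label{para-strata}

Let $X_0$ be a simple unitary Shimura variety of \cite{h-t}, of signature $(1,d-1)$, at a place with completion $K$. We take maximal level at that place and a fixed, sufficiently small level elsewhere. Such varieties exist for every $d\geq2$. We view $X_0$ over the completion $\breve\OC$ of the maximal unramified extension of $\OC$, and use the following properties.
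\begin{enumerate}
\item[(S1)] $X_0$ is smooth and projective of relative dimension $d-1$. It carries a Barsotti--Tate $\OC$-module $\GC$ of dimension one and height $d$. The scheme $X_m$ of Drinfeld bases $\alpha:(\varpi^{-m}\OC/\OC)^d\to\GC[\varpi^m]$ is finite over $X_0$, and is a $G_d$-torsor on the generic fibre \cite[III.4]{h-t}. We denote its special fibre by $Y_m$.
\item[(S2)] If $y\in Y_m(k)$ has formal height $r$, then $\ker\alpha_y$ is a free direct summand of rank $r$. The completed local ring of $X_m$ at $y$ is $R_{r,m}[[y_1,\dots,y_{d-r}]]$, where $R_{r,m}$ is the Lubin--Tate ring of height $r$ and level $m$. This ring is regular, and the coordinates of $\alpha$ on a basis of $\ker\alpha_y$ form a regular system of parameters of it \cite[\S 4]{drinfeld}.
\item[(S3)] The formal group of $\GC$ is a versal family on the special fibre $Y_0$, hence on each $Y_0^{\geq h}$. The strata $Y_0^{=h}$ are affine \cite{ito}.
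\item[(S4)] On the generic fibre the tangent bundle is $\Hom(\omega,H/\omega)$, where $H$ is a flat bundle of rank $d$. Hence its Chern class is $(1-\xi)^d$. The number $\nu=\int\xi^{d-1}$ is positive, and $\chi(X_{0,\bar\eta})=(-1)^{d-1}d\,\nu$.
\end{enumerate}

For a free direct summand $M$ of rank $r\geq1$, let $Y_M\subset X_m$ be the closed subscheme where $\alpha$ vanishes on $M$. Its generic fibre is empty, so by (S2) it is smooth over $k$, of dimension $d-r$. The points of height exactly $r$ form a dense open subset $j_M:Y_M^\circ\hookrightarrow Y_M$. The $Y_M$ are the closed Newton strata of level $m$. Those of rank one cover $Y_m$, and $Y_{\ker\alpha_y}$ is the intersection of those of rank one which contain $y$.

\begin{prop}\label{prop-strata}
For $M$ of rank $r$ we have $\Omega^1_{Y_M}\simeq\omega^{\oplus(d-r)}$. Moreover
\[
\sum_{\rk M=r}(-1)^{d-r}\chi(Y_M)=\frac{\nu\,|G_d|}{\mu_r}.
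\]
\end{prop}

\begin{proof}
A basis of a complement of $M$ embeds $Y_M$ as a closed subscheme of $\GC[\varpi^m]^{d-r}$ over $Y_0$. This gives two surjections
\[
\omega^{\oplus(d-r)}\longrightarrow\Omega^1_{Y_M/Y_0}\longleftarrow\Omega^1_{Y_M}
\]
from vector bundles of rank $d-r$.

Over the reduced scheme $Y_0^{=r}$, the connected part of $\GC[\varpi^m]$ is the kernel of a power of Frobenius, so the zero map is a Drinfeld basis of it. By \cite[Lemma II.2.1]{h-t}, $Y_M^\circ$ is then the open subscheme of $\GC[\varpi^m]^{d-r}|_{Y_0^{=r}}$ formed by the tuples which lift a basis of the \'etale quotient. So the first surjection is an isomorphism over $Y_M^\circ$. The kernels of both surjections are thus torsion subsheaves of vector bundles, and they vanish.

The same description shows that $Y_M\to Y_0^{\geq r}$ has degree $|G_{d-r}|\,q^{mr(d-r)}$. The class of $Y_0^{\geq r}$ in $Y_0$ is $\prod_{i=1}^{r-1}(q^i-1)\xi$. Therefore
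\[
(-1)^{d-r}\chi(Y_M)=\int_{Y_M}\xi^{d-r}=|G_{d-r}|\,q^{mr(d-r)}\,\nu\prod_{i=1}^{r-1}(q^i-1).
\]
It remains to multiply by the number of summands $M$, which is $|G_d|/(|G_r|\,|G_{d-r}|\,q^{mr(d-r)})$.
\end{proof}

\subsection{The perverse sheaf of nearby cycles}

Let $\Psi=R\Psi\Lambda[d-1]$ on $Y_m$. For $\Lambda=\Ql$, the action of inertia gives a decomposition $\Psi=\bigoplus_\pi\Psi_\pi$. It is indexed by the cuspidal representations $\pi$ of the groups $\GL_g(K)$, up to unramified twist. It also gives a nilpotent operator $\mathsf N$, and on $\Psi_\pi$ we put
\[
\PC(t,\pi)=(\ker\mathsf N\cap\im\mathsf N^{t-1})/(\ker\mathsf N\cap\im\mathsf N^t).
\]
By \cite{boyer-invent} these are the level $m$ components of the Harris--Taylor perverse sheaves, which are the simple constituents of $\Psi$ as a Hecke sheaf with Weil action. We ignore Tate twists. It is convenient to allow $d=1$, with $X_m=\operatorname{Spec}R_{1,m}$ and $\nu=1$.

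\begin{prop}\label{prop-univ}
Let $\AC$ be $\Psi$ or $\PC(t,\pi)$. There are integers $c_r(\AC)$, independent of $d$ and of the global data, such that
\[
\CC(\AC)=\sum_{r=1}^dc_r(\AC)\sum_{\rk M=r}[T^*_{Y_M}].
\]
They satisfy
\begin{equation}\label{eq-index}
\chi(Y_m,\AC)=\nu\,|G_d|\sum_{r=1}^d\frac{c_r(\AC)}{\mu_r}.
\end{equation}
\end{prop}

\begin{proof}
For each $r\geq1$ fix a variety $X_m^{(r)}$ of rank $r$ and a point $y_r$ of height $r$ on it. Such points exist since $\nu>0$. Let $\AC^{(r)}$ be the corresponding sheaf, and let $c_r(\AC)$ be the multiplicity of $T^*_{\{y_r\}}$ in its characteristic cycle.

Let $y\in Y_M^\circ(k)$, with $M$ of rank $r$. By (S2), the schemes $X_m$ and $X_m^{(r)}\times\Am^{d-r}$ have isomorphic completions over $\breve\OC$ at $y$ and $(y_r,0)$. By Artin approximation \cite[Corollary 2.6]{artin}, these points have a common \'etale neighbourhood over $\breve\OC$. On it $Y_M$ corresponds to $\{y_r\}\times\Am^{d-r}$, since each is the reduced intersection of the branches of the special fibre through the given point.

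Nearby cycles, with their action of inertia, commute with smooth inverse images, and these are exact on perverse sheaves up to a shift. So $\AC$ corresponds to $\AC^{(r)}\boxtimes\Lambda[d-r]$. By (C2) and Lemma \ref{lem-intrinsic}, all covectors at $y$ in the support of $\CC(\AC)$ are conormal to $Y_M$, and the multiplicity of $T^*_{Y_M}$ near $y$ is $c_r(\AC)$. The $Y_M^\circ$ cover $Y_m$, which proves the first assertion. The second follows from (C3) and Proposition \ref{prop-strata}.
\end{proof}

\begin{theo}\label{theo-psi}
For every $m\geq1$ and each of the rings $\Lambda$,
\[
\CC(\Psi)=\sum_{r=1}^d\mu_r\sum_{\rk M=r}[T^*_{Y_M}].
\]
The singular support of $\Psi$ is the union of the $T^*_{Y_M}$. When $\Lambda$ is a field, every perverse subquotient of $\Psi$ has its singular support in this union, with multiplicities at most $\mu_r$ in height $r$.
\end{theo}

\begin{proof}
By proper base change, (S1) and (S4), we have $\chi(Y_m,\Psi)=|G_d|\,d\,\nu$. Then (\ref{eq-index}) reads $\sum_{r\leq d}c_r(\Psi)/\mu_r=d$. This holds for all $d\geq1$, so $c_r(\Psi)=\mu_r$. The other assertions follow from (C1).
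\end{proof}

\rem for $m=1$ we have $\mu_r=(q^r-1)\,q^{r(r-1)/2}$. This is the number of non-zero linear forms on $\Fm_q^r$ times the absolute value of the M\"obius number of the arrangement they define, in agreement with the complex case \cite{massey}.

\subsection{Constituents and the stratification filtration}

Here $\Lambda=\Ql$. Let $\pi$ be a cuspidal representation of $\GL_g(K)$, and $e_\pi$ the number of unramified characters which fix it. Let $\FC(t,\pi)$ be the Harris--Taylor local system of height $tg$ attached to $\St_t(\pi)$ through the Jacquet--Langlands correspondence. Let $\mathsf H$ be the virtual admissible representation $\sum_i(-1)^{i-d+1}\varinjlim_{m'}H^i(X_{m',\bar\eta},\Ql)$ of $\GL_d(K)$. We need two known results, from which we keep only the geometric classes and the dimensions.
\begin{enumerate}
\item[(B)] (\cite[\S 5.4]{boyer-invent}, recalled in \cite[\S A.1]{boyer-fil}.) In the Grothendieck group of perverse sheaves on $Y_m$,
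\[
[\PC(t,\pi)]=\frac g{e_\pi}\sum_{i\geq0}(-1)^i\dim\bigl(\St_t(\pi)\times\Speh_i(\pi)\bigr)^\Gamma\sum_{\rk M=(t+i)g}\bigl[j_{M!}\FC(t+i,\pi)[d-(t+i)g]\bigr].
\]
\item[(HT)] (\cite[Theorem V.5.4]{h-t}.) For $M$ of rank $ug$,
\[
d\cdot\chi_c\bigl(Y_M^\circ,\FC(u,\pi)[d-ug]\bigr)=e_\pi\dim(\partial_u\mathsf H)^\Gamma .
\]
\end{enumerate}
Conventions about contragredients play no role, because a local system and its dual have the same Euler characteristic, and $E_r(t,\pi)=E_r(t,\pi^\vee)$.

\begin{theo}\label{theo-const}
For every $m\geq1$, every $t\geq1$ and every cuspidal representation $\pi$ of $\GL_g(K)$,
\[
\CC(\PC(t,\pi))=\sum_{r=1}^d g\,\mu_r\,\bigl(E_r(t,\pi)-E_{r-1}(t,\pi)\bigr)\sum_{\rk M=r}[T^*_{Y_M}].
\]
\end{theo}

\begin{proof}
For $A\in\RC_r$ and $A'\in\RC_{d-r}$, the number $\dim(A\times A')^\Gamma$ is $\dim A^\Gamma\dim A'^{\,\Gamma}$ times the number of summands $M$ of rank $r$. So for $d\geq2$, (B) and (HT) give
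\[
\chi(Y_m,\PC(t,\pi))=\frac gd\,\lambda_{t,\pi}(\mathsf H).
\]
A local system on a projective variety in characteristic zero has Euler characteristic proportional to its rank. Hence $\dim\Hom_{\GL_d(\OC)}(\sigma,\mathsf H)=d\,\nu\dim\sigma$ for every $\sigma$. By Lemma \ref{lem-planch},
\[
\chi(Y_m,\PC(t,\pi))=g\,\nu\,|G_d|\,E_d(t,\pi).
\]
This also holds for $d=1$, by Lubin--Tate theory. Comparing with (\ref{eq-index}), we find $\sum_{r\leq d}c_r(\PC(t,\pi))/\mu_r=g\,E_d(t,\pi)$ for all $d\geq1$. Subtract two consecutive equalities.
\end{proof}

\begin{coro}
Let $\gr^h_!\Psi$ be the $h$-th graded piece of the stratification filtration of \cite{boyer-fil}, with rational or integral coefficients. Its characteristic cycle is supported on the $T^*_{Y_M}$, and its multiplicity in height $r$ is
\[
\mu_r\sum_{g\mid h}\ \sum_\pi\ \sum_{t\geq h/g}g\,\bigl(E_r(t,\pi)-E_{r-1}(t,\pi)\bigr),
\]
where $\pi$ runs over the cuspidal representations of $\GL_g(K)$ up to unramified twist.
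\end{coro}

\begin{proof}
By \cite[\S 3.4]{boyer-fil}, $\gr^h_!\Psi_\pi$ is zero unless $g$ divides $h$, and then its class is $\sum_{t\geq h/g}[\PC(t,\pi)]$. The integral graded pieces are lattices in the rational ones.
\end{proof}

\rem by (C1), Theorem \ref{theo-const} implies a purely local statement: the sequence $E_r(t,\pi)$ is non-decreasing in $r$. If $\pi$ is a character, the sequence is constant for $r\geq t$, because $\PC(t,\pi)$ is then a sum of shifted local systems on the smooth varieties $Y_M$ of rank $t$.

\appendix

\section{Two calculations with Chern classes}

\subsection{The identity behind the multiplicities}

The following is a form of the $q$-Vandermonde identity.

\begin{lemm}\label{lem-q}
For all $h\geq1$ and $s\geq0$,
\[
\frac{a_0\cdots a_{s-1}}{a_h\cdots a_{h+s}}=\sum_{j=0}^s(-1)^j\beta_j\,\frac{\prod_{i=h}^{h+j-1}(q^i-1)\xi}{a_h\cdots a_{h+j}}.
\]
\end{lemm}

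\begin{proof}
Let $\kappa(s,j)=q^{j(j-1)/2}\qbin sj$ be the $j$-th elementary symmetric function of $1,q,\dots,q^{s-1}$. Treat $\xi$ as an indeterminate and put $z=1-1/\xi$, so that $a_i=-\xi(z-q^i)$. The claim becomes
\[
\prod_{i=0}^{s-1}(z-q^i)=\sum_{j=0}^s\kappa(s,j)\prod_{i=h+1}^{h+j}(q^i-1)\prod_{i=h+j+1}^{h+s}(z-q^i).
\]
This is clear for $s=0$. Multiply the identity for $(h+1,s)$ by $z-q^s$, written in the $j$-th term as $(z-q^{h+j+1})+(q^{h+j+1}-q^s)$. We get the identity for $(h,s+1)$ provided that, for $j\geq1$,
\[
\kappa(s,j)(q^{h+j+1}-1)+\kappa(s,j-1)(q^{h+j}-q^s)=\kappa(s+1,j)(q^{h+1}-1).
\]
This follows from $\kappa(s+1,j)=\kappa(s,j)+q^s\kappa(s,j-1)=q^j\kappa(s,j)+q^{j-1}\kappa(s,j-1)$.
\end{proof}

\subsection{Return to the Shimura variety without level}

Section \ref{para-ht} gives the following Betti numbers without any use of the trace formula.

\begin{prop}
Let $1\leq h\leq d$ and let $\rho$ have level $s\geq1$. Then $H^i(Y_0^{=h},\LC_\rho)$ vanishes for $i\neq d-h$. For $i=d-h$ it is free of rank
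\[
\rk\rho\cdot q^{s(d-h)}\,\qbin dh\,\nu\prod_{i=1}^{h-1}(q^i-1).
\]
\end{prop}

\begin{proof}
By (S3), Proposition \ref{prop-clean} applies to $X=Y_0^{\geq h}$. Chern numbers are constant in a smooth family, so by (S4) and adjunction we may replace $c(T_X)$ by $(1-\xi)^d/(a_1\cdots a_{h-1})$. The integral in (\ref{eq-euler}) is then $\nu\prod_{i=1}^{h-1}(q^i-1)$ times the coefficient of $\xi^{d-h}$ in $(1-\xi)^d/(a_s\cdots a_{s+h})$. Put $y=\xi/(1-\xi)$, so that $a_i=(1-\xi)(1+q^iy)$. By invariance of residues, this coefficient equals that of $y^{d-h}$ in $\prod_{i=s}^{s+h}(1+q^iy)^{-1}$, which is $(-q^s)^{d-h}\qbin dh$.
\end{proof}

\rem for $d=2$ and $h=1$ the rank is $\nu\,q^s(q+1)$. The same number comes out of (HT), since the principal series induced from unramified twists of a character of level $s$ and of the trivial character have total Plancherel mass $q^s(q+1)$. So the methods of \S\ref{para-ht} and \S\ref{para-shimura} agree in this case.

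\end{document}
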